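\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theo]{Remark}
\newtheorem{example}[theo]{Example}

\newcommand{\si}{\sigma}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\Sp}{S\!p}
\newcommand{\nn}{\boldsymbol{n}}
\newcommand{\ii}{\boldsymbol{i}}
\newcommand{\cyc}{\stackrel{c}{\sim}}
\newcommand{\pf}{\operatorname{pf}}

\begin{document}

\title[Free relations for matrix invariants]{Free relations for matrix invariants via prescribed characteristic polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lopatin proved that, over an infinite field of characteristic other than two, no non-zero relation between the standard generators of matrix $O(n)$- or $\Sp(n)$-invariants holds for all $n$. We give a short elementary proof of this theorem. Over the algebraic closure, we write down matrices on which any finite set of generators takes arbitrarily prescribed values.

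The same matrices prove Lopatin's conjecture on free relations for $\Sp(n)$ in characteristic two. They also show that there are no free relations for $GL(n)$ or for mixed representations of quivers, in any characteristic.
\end{abstract}

\maketitle

\section{Introduction}\label{section_intro}

Throughout, $\FF$ is an infinite field of characteristic $p\geq0$, and $E$ is an identity matrix of the appropriate size.

\subsection{Matrix invariants}

Let $G$ be the orthogonal group $O(n)$, where $p\neq2$, or the symplectic group $\Sp(n)$, where $n$ is even. These groups consist of the $n\times n$ matrices $g$ with $gg^T=E$ and $gg^{\ast}=E$, respectively, where
$$g^{\ast}=-Jg^TJ,\qquad J=\begin{pmatrix}0&E\\-E&0\end{pmatrix}.$$
Let $R$ be the polynomial ring over $\FF$ in the entries of $n\times n$ generic matrices $X_1,\ldots,X_d$. Simultaneous conjugation gives an action of $G$ on $R$, and $R^G$ is the algebra of {\it matrix $G$-invariants}. For a square matrix $B$ we put
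$$\chi(B)=\det(E+\la B)=\sum_{t\geq0}\si_t(B)\la^t.$$
In particular, $\si_t(B)=0$ when $t$ exceeds the size of $B$.

Our notation for words follows~\cite{Lopatin_free}.
\begin{enumerate}
\item[$\bullet$] $\M$ is the set of non-empty words in the {\it letters} $x_1,\ldots,x_d,x_1^T,\ldots,x_d^T$, and $\deg a$ is the length of $a\in\M$. The rules $x_k^{TT}=x_k$ and $(ab)^T=b^Ta^T$ define an involution of $\M$.

\item[$\bullet$] $a\cyc b$ means that $a$ is a cyclic shift of $b$, and $a\sim b$ means that $a\cyc b$ or $a\cyc b^T$.

\item[$\bullet$] $\N\subset\M$ is the set of {\it primitive} words, that is, words that are not powers of shorter ones. It is stable under cyclic shifts and under the involution.

\item[$\bullet$] $\N_{\si}$ is the polynomial ring over $\FF$ with one variable $\si_t(a)$ for each $t>0$ and each $\sim$-class of words $a\in\N$.

\item[$\bullet$] The matrix $X_a$ is obtained from $a\in\M$ by replacing $x_k$ with $X_k$, and $x_k^T$ with $X_k^T$ (for $O(n)$) or $X_k^{\ast}$ (for $\Sp(n)$).
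\end{enumerate}
Since $\chi(X_a)$ depends only on the $\sim$-class of $a$, there is a homomorphism
$$\Psi_n:\N_{\si}\to R^G,\qquad \si_t(a)\mapsto\si_t(X_a).$$
Its kernel $K_n$ is the ideal of {\it relations}. The intersection $K_{\infty}$ of the ideals $K_n$ over all $n>0$ (all even $n>0$ in the symplectic case) is the ideal of {\it free relations}.

The map $\Psi_n$ is onto by the work of Sibirskii~\cite{Sibirskii} and Procesi~\cite{Procesi} for $p=0$, and of Donkin~\cite{Donkin92} and Zubkov~\cite{Zubkov99} for $p>0$. We will not need this. The equality $K_{\infty}=0$ is classical for $p=0$ (see~\cite{Procesi}), and Donkin~\cite{Donkin93} proved its analogue for $GL(n)$ in every characteristic. The following theorem is due to Lopatin~\cite[Theorem~1.1]{Lopatin_free}. It is an ingredient in his descriptions of $K_n$ for $O(n)$ and $\Sp(n)$ (see~\cite{Lopatin_O,Lopatin_free,Lopatin_Sp}).

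\begin{theo}\label{theo_free}
Let $p\neq2$. Then $K_{\infty}=0$ both for $G=O(n)$ and for $G=\Sp(n)$.
\end{theo}

The proof in~\cite{Lopatin_free} is a reduction to the multilinear case. It lifts polarization operators to an extension of $\N_{\si}$, proves linear independence statements for them by an analysis of subwords, and alternates polarization with a Frobenius descent. The resulting multilinear relation is then evaluated on cycles of matrix units.

We evaluate the given relation directly, with no reduction. A weighted cycle of matrix units labelled by a primitive word $a$ makes every primitive word nilpotent, apart from the cyclic shifts of $a$. Direct sums of such cycles therefore realize arbitrary polynomials $\chi$ on finitely many words. Adding the dual representation makes the matrices compatible with the involution. This squares the polynomial of $a$ when $a\cyc a^T$, and the hypothesis $p\neq2$ lets us take a square root in advance. The whole proof is contained in Sections~\ref{section_aux} and~\ref{section_free}, and it uses only linear algebra.

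When $p=2$ the same squaring accounts for all free relations. In Section~\ref{section_two} we prove the following statement, which is Conjecture~1.2 of~\cite{Lopatin_free}. We know of no earlier proof of it.

\begin{theo}\label{theo_two}
Let $p=2$ and $G=\Sp(n)$. Then the variables $\si_t(a)$ with $t$ odd and $a\cyc a^T$ generate the ideal $K_{\infty}$.
\end{theo}

The two constructions that we combine are familiar in other settings. The cycle of Lemma~\ref{lemma_cycle} is a weighted version, for words with repeated letters, of the substitution in~\cite[Lemma~5.4]{Lopatin_free}. It has the shape of a band module~\cite{BR}, and its description by periodic infinite words is as in Chen's modules over Leavitt path algebras~\cite{Chen}. Lemma~\ref{lemma_double} is the usual hyperbolic construction $W\oplus W^{\ast}$ (compare~\cite{DW}). Everything we need about them is proved below.

\subsection{Mixed representations of quivers}

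Zubkov~\cite{ZubkovI,ZubkovII} found generators for the invariants of mixed representations of a quiver, and found the relations between them up to free relations. Lopatin~\cite[Lemma~6.1]{Lopatin_free} showed that the free relations vanish for every $p$. Section~\ref{section_mixed} derives this from the same matrices.

\section{Auxiliaries}\label{section_aux}

By a {\it representation} of dimension $m$ we mean a map $A:\M\to\FF^{m\times m}$, $b\mapsto A_b$, with $A_{bc}=A_bA_c$. It is given by an arbitrary choice of one matrix for each of the $2d$ letters. No connection between $A_{x_k}$ and $A_{x_k^T}$ is required.

For $b\in\M$ let $b^{\infty}$ be the infinite word $bbb\cdots$. Call $l>0$ a {\it period} of $b^{\infty}$ if deleting the first $l$ letters leaves $b^{\infty}$ unchanged. A positive difference of periods is a period, so the least period divides $\deg b$, and $b$ is a power of its prefix of that length. Hence for primitive $b$ the least period is $\deg b$. In particular, a primitive word $b$ is determined by $b^{\infty}$.

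\begin{lemma}\label{lemma_cycle}
For $a\in\N$ and $\al\in\FF$ there is a representation $A$ of dimension $\deg a$ such that, for every $b\in\N$,
$$\chi(A_b)=\begin{cases}1+\al\la,&\text{if } b\cyc a,\\ 1,&\text{otherwise.}\end{cases}$$
\end{lemma}
\begin{proof}
Let $\Omega=\{c^{\infty}\,|\,c\cyc a\}$. By the preceding paragraph, deleting the first letter permutes $\Omega$ in a single cycle of length $\deg a$, and a primitive word $b$ satisfies $b^{\infty}\in\Omega$ exactly when $b\cyc a$. Take the space of row vectors with basis $e_w$, $w\in\Omega$. Put $\al_w=\al$ for $w=a^{\infty}$ and $\al_w=1$ for the other $w$. For a letter $z$ define
$$e_wA_z=\begin{cases}\al_w e_{u},&\text{if } w=zu,\\ 0,&\text{if $w$ does not begin with $z$.}\end{cases}$$

Let $b\in\N$. Then $e_wA_b^k=0$ unless $w$ begins with $b^k$. So a high power of $A_b$ kills every $e_w$ with $w\neq b^{\infty}$. If $b$ is not a cyclic shift of $a$, then $b^{\infty}\notin\Omega$ and $A_b$ is nilpotent. If $b\cyc a$, then deleting $b$ from $b^{\infty}$ letter by letter takes us once around $\Omega$. Thus $e_{b^{\infty}}A_b=\al\, e_{b^{\infty}}$, and $A_b$ is nilpotent modulo the line $\FF e_{b^{\infty}}$.
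\end{proof}

\begin{example}
For $a=x_1x_1x_1^T$ we get $A_{x_1}=\al e_{12}+e_{23}$ and $A_{x_1^T}=e_{31}$, where the $e_{ij}$ are matrix units. Here $A_a=\al e_{11}$, whereas $A_{x_1}$ and $A_{x_1x_1^T}=e_{21}$ are nilpotent.
\end{example}

\begin{cor}\label{cor_prescribe}
Let $\FF$ be algebraically closed. Suppose that $a_1,\ldots,a_q\in\N$ lie in different $\cyc$-classes and that $H_1,\ldots,H_q\in\FF[\la]$ have constant term $1$. Then there is a representation $A$ such that, for every $b\in\N$,
$$\chi(A_b)=\begin{cases}H_i,&\text{if } b\cyc a_i,\\ 1,&\text{if $b$ is not a cyclic shift of any $a_i$.}\end{cases}$$
\end{cor}
\begin{proof}
Write $H_i=\prod_{j=1}^s(1+\al_{ij}\la)$, where $s>0$ and $\al_{ij}=0$ is allowed. Take the direct sum of the representations given by Lemma~\ref{lemma_cycle} for all pairs $(a_i,\al_{ij})$.
\end{proof}

\begin{lemma}\label{lemma_double}
Let $\FF$ be algebraically closed and let $A$ be a representation of dimension $m$. Suppose that $G=\Sp(2m)$, or that $G=O(2m)$ and $p\neq2$. Then $X_1,\ldots,X_d$ can be specialized to matrices over $\FF$ so that, for every $b\in\M$, the polynomial $\chi(X_b)$ becomes $\chi(A_b)\,\chi(A_{b^T})$.
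\end{lemma}
\begin{proof}
Put
\begin{equation}\label{eq_D}
D_b=\begin{pmatrix}A_b&0\\0&(A_{b^T})^T\end{pmatrix},\qquad S=\begin{pmatrix}0&E\\E&0\end{pmatrix}.
\end{equation}
Then $D$ is a representation and $\chi(D_b)=\chi(A_b)\,\chi(A_{b^T})$. Both $B\mapsto B^{\ast}$ and $B\mapsto SB^TS$ transpose and interchange the two blocks of a block diagonal matrix, so
\begin{equation}\label{eq_adjoint}
D_{b^T}=(D_b)^{\ast}=S(D_b)^TS.
\end{equation}
In the symplectic case take $X_k\to D_{x_k}$. By~\eqref{eq_adjoint}, $X_b\to D_b$ for all $b$.

In the orthogonal case choose $g$ with $g^Tg=S$. It exists because a non-degenerate symmetric form over an algebraically closed field with $p\neq2$ has an orthonormal basis. Then
$$(gD_bg^{-1})^T=gS(D_b)^TSg^{-1}=gD_{b^T}g^{-1}.$$
Hence $X_k\to gD_{x_k}g^{-1}$ gives $X_b\to gD_bg^{-1}$ for all $b$.
\end{proof}

\section{Orthogonal and symplectic free relations}\label{section_free}

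\begin{proof}[Proof of Theorem~\ref{theo_free}]
Let $f\in K_{\infty}$. The polynomial identities $\Psi_n(f)=0$ remain true after extending the field, so we may take $\FF$ algebraically closed. Choose $s,q>0$ and words $a_1,\ldots,a_q\in\N$ from different $\sim$-classes so that $f$ is a polynomial in the variables $\si_t(a_i)$ with $t\leq s$. It suffices to show that $f$ vanishes at an arbitrary point $\si_t(a_i)=\be_{it}\in\FF$. Put
$$P_i=1+\be_{i1}\la+\cdots+\be_{is}\la^s,\qquad
\varepsilon_i=\begin{cases}2,&\text{if } a_i\cyc a_i^T,\\ 1,&\text{otherwise.}\end{cases}$$
There are polynomials $H_i=1+\ga_{i1}\la+\cdots+\ga_{is}\la^s$ with
\begin{equation}\label{eq_root}
H_i^{\varepsilon_i}\equiv P_i\pmod{\la^{s+1}}.
\end{equation}
Indeed, the coefficient of $\la^t$ in $H_i^{\varepsilon_i}$ is $\varepsilon_i\ga_{it}$ plus a polynomial in $\ga_{i1},\ldots,\ga_{i,t-1}$. As $p\neq2$, we can solve for $\ga_{i1},\ldots,\ga_{is}$ in turn.

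Apply Corollary~\ref{cor_prescribe} to the words $a_i$ and the polynomials $H_i$. The primitive word $a_i^T$ is not a cyclic shift of $a_j$ for $j\neq i$. Hence the resulting representation $A$ satisfies
\begin{equation}\label{eq_product}
\chi(A_{a_i})\,\chi(A_{a_i^T})=H_i^{\varepsilon_i}.
\end{equation}
Let $n$ be twice the dimension of $A$. By~\eqref{eq_root} and~\eqref{eq_product}, the specialization from Lemma~\ref{lemma_double} sends $\si_t(X_{a_i})$ to $\be_{it}$ for all $i$ and all $t\leq s$. Since $\Psi_n(f)=0$, the value of $f$ at the point $(\be_{it})$ is zero. Therefore $f=0$.
\end{proof}

\begin{remark}
The proof uses a single matrix size, namely $n=2s(\deg a_1+\cdots+\deg a_q)$. So for this $n$ the invariants $\si_t(X_{a_i})$, where $1\leq t\leq s$ and $1\leq i\leq q$, are algebraically independent.
\end{remark}

\begin{remark}
For $GL(n)$ one considers only words in $x_1,\ldots,x_d$, up to cyclic shift. Corollary~\ref{cor_prescribe} with $H_i=P_i$ and the specialization $X_k\to A_{x_k}$ then give Donkin's theorem~\cite{Donkin93}: there are no non-zero free relations, whatever $p$ is.
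\end{remark}

\section{The symplectic group in characteristic two}\label{section_two}

The next observation is contained in~\cite[Section~2]{Lopatin_free}. We repeat the short argument.

\begin{lemma}\label{lemma_symmetric}
If $a\in\M$ and $a\cyc a^T$, then $a\cyc cc^T$ for some $c\in\M$.
\end{lemma}
\begin{proof}
Write $a=uv$ and $a^T=vu$, allowing empty words. From $v^Tu^T=vu$ we get $u^T=u$ and $v^T=v$. No letter is fixed by the involution, so $u$ and $v$ have even length. Thus $u=yy^T$ and $v=ww^T$, where $y$ and $w$ are their first halves. Take $c=y^Tw$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo_two}]
Let $a\in\N$ satisfy $a\cyc a^T$. Take $c$ from Lemma~\ref{lemma_symmetric} and put $C=X_c$. Since $J^2=-E$, $\det J=1$ and $n$ is even,
$$\chi(X_a)=\det(E-\la\, CJC^TJ)=\det(J+\la\, CJC^T)=\pf(J+\la\, CJC^T)^2,$$
where $\pf$ is the Pfaffian of an alternating matrix. For $p=2$ a square in $R[\la]$ contains only even powers of $\la$. So $\si_t(a)\in K_{\infty}$ for odd $t$.

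It remains to show that an element $f\in K_{\infty}$ involving none of these variables is zero. Follow Section~\ref{section_free}, taking $\be_{it}=0$ when $\varepsilon_i=2$ and $t$ is odd, and leaving the other $\be_{it}$ arbitrary. If $\varepsilon_i=2$, then $P_i$ is a polynomial in $\la^2$ over an algebraically closed field of characteristic two, so it is the square of a polynomial with constant term $1$. Hence~\eqref{eq_root} is again solvable. The rest of that proof does not use $p\neq2$ when $G=\Sp(n)$. It shows that $f$ vanishes for all values of its variables, so $f=0$.
\end{proof}

\section{Invariants of mixed representations of quivers}\label{section_mixed}

Let $\Q$ be a quiver with arrows $x_1,\ldots,x_d$, and let $\ii$ be an involution of its vertex set without fixed points. We write $z'$ for the head of an arrow $z$ and $z''$ for its tail. The double quiver $\Q^D$ has additional arrows $x_1^T,\ldots,x_d^T$, placed so that $(z^T)'=\ii(z'')$ and $(z^T)''=\ii(z')$ for every arrow $z$. A path in $\Q^D$ is a word $z_1\cdots z_r\in\M$ with $z_j''=z_{j+1}'$ for $j<r$. Its head is $z_1'$ and its tail is $z_r''$, and it is closed if they coincide. Cyclic shifts and transposes of closed paths are closed paths. A closed path is a power of a shorter closed path exactly when it is not a primitive word.

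Let $\N_{\si}(\Q,\ii)\subset\N_{\si}$ be the subalgebra generated by the $\si_t(a)$ for primitive closed paths $a$. Given a dimension vector $\nn$ with $\nn_v=\nn_{\ii(v)}$, assign to $x_k$ a generic $\nn_{x_k'}\times\nn_{x_k''}$ matrix $X_k$, and assign $X_k^T$ to $x_k^T$. The resulting elements $\si_t(X_a)$ generate the algebra of invariants of mixed representations~\cite{ZubkovI}. An element of $\N_{\si}(\Q,\ii)$ is a {\it free relation} if $\si_t(a)\mapsto\si_t(X_a)$ sends it to zero for every such $\nn$.

\begin{theo}[{\cite[Lemma~6.1]{Lopatin_free}}]
For every $p$, the only free relation in $\N_{\si}(\Q,\ii)$ is zero.
\end{theo}
\begin{proof}
No closed path $a$ satisfies $a\cyc a^T$. Otherwise Lemma~\ref{lemma_symmetric} would give a path $cc^T$, so that $c''=(c^T)'=\ii(c'')$. Therefore, if we start the argument of Section~\ref{section_free} with a free relation $f\in\N_{\si}(\Q,\ii)$ and closed paths $a_i$, then all $\varepsilon_i$ equal $1$. We may take $H_i=P_i$ for any $p$. By~\eqref{eq_product}, the representation $D$ from~\eqref{eq_D} satisfies $\chi(D_{a_i})=P_i$.

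Let every $\nn_v$ be the dimension of $D$. In each pair $\{v,\ii(v)\}$ put $g_v=E$ at one vertex and $g_v=S$ at the other. These matrices are symmetric, $g_v^2=E$, and $g_{\ii(v)}=g_vS=Sg_v$. For an arrow $z$ of $\Q^D$ put $Y_z=g_{z'}D_zg_{z''}$. By~\eqref{eq_adjoint},
$$Y_{z^T}=g_{z''}S\,D_{z^T}\,Sg_{z'}=g_{z''}(D_z)^Tg_{z'}=(Y_z)^T.$$
So the specialization $X_k\to Y_{x_k}$ sends $X_a$ to $g_{a'}D_ag_{a'}^{-1}$ for every closed path $a$. In particular it sends $\si_t(X_{a_i})$ to $\be_{it}$ for $t\leq s$. Thus $f$ vanishes at every point, and $f=0$.
\end{proof}

\end{document}
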